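\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\de}{\partial}
\newcommand{\deb}{\overline{\partial}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{K\"ahler }

\newtheorem{theor}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title[Gaussian peaks approximate Sasakian structures]{Gaussian peak functions suffice to approximate Sasakian structures by embeddings into spheres}
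\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25; 32V30; 32W05}
\keywords{Sasakian geometry, metric approximation, weighted Sasakian spheres, $L^2$-estimates}

\begin{abstract}
We give a short proof of the theorem of Loi and Placini that every Sasakian structure on a closed manifold is a limit of structures induced by CR embeddings into weighted Sasakian spheres. The proof uses H\"ormander's $L^2$-estimate on the \K cone, one Gaussian integral and an average over a torus. It needs no asymptotics of Bergman or Szeg\H{o} kernels, no orbifolds and no previous embedding theorem. The convergence is smooth and the Reeb field can be kept fixed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{SecIntro}

A Sasakian manifold sits between two \K geometries, that of its cone and that of the local quotients of its Reeb flow. Many \K theorems therefore have Sasakian counterparts. A case in point is the theorem of Tian \cite{tian90}, refined by Ruan and Zelditch \cite{ruan98,zelditch98}, by which a polarized \K metric is a limit of rescaled projectively induced metrics. Loi and Placini \cite[Theorem~1]{loiplacini22} found its Sasakian counterpart, in which weighted spheres take the place of projective spaces. The purpose of this paper is to give an elementary proof of their theorem, in the following form.

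\begin{theor}\label{TheoMain}
Let $(M,\eta,g)$ be a compact Sasakian manifold with Reeb field $R$. There is a sequence of CR embeddings $\varphi_k:M\lra S^{2N_k+1}$ into weighted Sasakian spheres whose induced Sasakian structures $(\eta_k,g_k)$ converge to $(\eta,g)$ in the $C^q$-norm for every $q\in\N$. In addition, one may require either that every $\eta_k$ has Reeb field $R$, or that all the weights are rational.
\end{theor}

Some comments on the statement are in order. No regularity is assumed on the Reeb flow. The spheres carry their standard CR structure (Example~\ref{ExSphere}). As in \cite{loiplacini22}, each $\varphi_k$ is the restriction of a holomorphic map of cones to a hypersurface close to $M$, so it is CR for the structure that it induces. In general it cannot also be CR for the original structure, see \cite{HHL25}. The definition of weighted sphere in \cite{loiplacini22} also allows transverse \K deformations of the target. With that freedom the original CR structure can be kept, as we show in Proposition~\ref{PropExact}. Thus both readings of the theorem are covered.

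Let $Y$ be the \K cone of $M$, with radial coordinate $t$. The proof has three ingredients.
\begin{enumerate}[(1)]
\item H\"ormander's estimate gives holomorphic functions $f_{k,p}$ on $Y$ such that $e^{-kt^2}|f_{k,p}|^2$ is, up to an exponentially small error, an explicit Gaussian bump centred at $p$.
\item Integrating these bumps over $p$ gives sums of squares $S_k$ such that $e^{-kt^2}S_k\to1$ smoothly near $M$.
\item Averaging over the closure of the Reeb flow turns $S_k$ into a sum of squares of \emph{homogeneous} holomorphic functions. These functions map the level set $\{S_k=e^k\}$, which tends to $M$, into a weighted sphere.
\end{enumerate}

Two things make this short. First, the theorem only asks for some sum of squares. There is no need to analyse the one given by an orthonormal basis, and we build one whose behaviour can be read off directly. Second, homogeneity is imposed only at the end, by an average that cannot spoil smooth convergence. Hence the isotropy groups and the closedness of the Reeb orbits play no role.

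\subsection*{Related works}
The proof in \cite{loiplacini22} reduces to the quasi-regular case by \cite{rukimbira95}. It then relies on the orbifold embeddings and weighted Bergman kernel expansion of Ross and Thomas \cite{rossthomas11a,rossthomas11b}, followed by an induction on derivatives. The closest work to ours is that of Herrmann, Hsiao and Lamel \cite[Section~1.4]{HHL25}. They already obtained smooth convergence with fixed Reeb field, together with a rate of convergence and a bound on $N_k$, which we do not pursue. Their proof rests on the semi-classical functional calculus built on the Szeg\H{o} kernel, see \cite{HHMS23}. The passage to a level set in Section~\ref{SecProof} is the same as theirs. What is new here is the way the sums of squares are produced.

The individual tools are classical. Correcting the exponential of a Levi polynomial by an $L^2$-estimate is the peak function method of H\"ormander \cite{hormander65} and Tian \cite{tian90}. Integrating peak functions over their centres imitates the resolution of the identity by coherent states, and the integral is evaluated by Laplace's method. Torus weight decompositions of holomorphic functions on \K cones are used in \cite{vancoevering11,donaldsonsun17} and, with a Gaussian $L^2$-norm, in \cite{collins19}. Representations of positive functions as squared norms of holomorphic maps appear, in the real analytic and algebraic settings, in \cite{lempert90,catlindangelo99}. Exact embeddings into deformed spheres, as in Proposition~\ref{PropExact}, go back to Ornea and Verbitsky \cite{orneaverbitsky07}; see also \cite{vancoevering11,HHMS23}. None of these embedding results is used below.

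\subsection*{Organization of the paper}
Section~\ref{SecCones} fixes the notation on cones and weighted spheres. Section~\ref{SecHormander} sets up the $L^2$-estimate on the cone. Section~\ref{SecSquares} constructs the sums of squares, and Section~\ref{SecProof} deduces Theorem~\ref{TheoMain}.

\section{\K cones and weighted spheres}\label{SecCones}

The material of this section is standard, see \cite{boyergalicki08,sparks11}. Let $(M,\eta,g)$ be a closed connected Sasakian manifold of dimension $2n-1$. Its cone $Y=M\times\R^+$ is a complex manifold of dimension $n$ with \K metric $\di t^2+t^2g$, and we identify $M$ with $\{t=1\}$. With $\di^c=i(\deb-\de)$, the \K form, the Reeb field and the contact form are
\[
\Omega=\frac i2\de\deb t^2,\qquad R=J(t\de_t),\qquad \eta=\di^c\log t .
\]
The dilations $(x,t)\mapsto(x,\lambda t)$ are holomorphic, and we call their orbits \emph{rays}. The form $\omega^T=\frac12\di\eta=i\de\deb\log t$ is dilation invariant, annihilates $t\de_t$ and $R$, and is positive on the contact distribution $\D$.

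The closure of the Reeb flow in the compact isometry group of $M$ is a torus $\T$. It acts on $Y$ by holomorphic isometries that preserve $t$. Suppose that a holomorphic function $f\neq0$ on $Y$ satisfies $f\circ\theta=\gamma(\theta)f$ for all $\theta\in\T$, where $\gamma$ is a character. Then $Rf=iwf$ for some $w\in\R$. The Cauchy--Riemann equations give $t\de_tf=wf$, that is,
\begin{equation}\label{EqWeight}
f(x,t)=t^wf(x,1).
\end{equation}

\begin{defin}
Such a function $f$ is \emph{homogeneous} if its \emph{weight} $w$ is positive. A map $Y\lra\C^m$ is homogeneous if all its components are. We denote by $\PP$ the space of finite linear combinations of homogeneous functions.
\end{defin}

\subsection{Deformations and weighted spheres}
Let $u$ be a smooth $R$-invariant function on $M$, regarded as a function on $Y$ that is constant on rays, and put $\tilde t=e^{-u}t$. If $\frac i2\de\deb\tilde t^2$ is positive, it is a \K cone metric with radial coordinate $\tilde t$ and Reeb field $R$. Positivity holds exactly when $\{\tilde t\leq1\}$ has strictly pseudoconvex boundary. Pulling back the Sasakian structure of $\{\tilde t=1\}$ by
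\[
\iota_u:M\lra Y,\qquad \iota_u(x)=(x,e^{u(x)}),
\]
we get a \emph{transverse \K deformation} $(\eta_u,g_u)$ of $(\eta,g)$. The tensors $\eta_u$ and $g_u$ are the pullbacks by $\iota_u$ of $\di^c\log\tilde t$ and of the metric with potential $\tilde t^2$. Hence, if $u_k\to0$ in $C^\infty(M)$, the structures $(\eta_{u_k},g_{u_k})$ are defined for large $k$ and tend to $(\eta,g)$ in $C^\infty$.

\begin{ex}[Weighted Sasakian sphere]\label{ExSphere}
For $w\in(\R^+)^{N+1}$ let $R_w=i\sum_jw_j(z_j\de_{z_j}-\bar z_j\de_{\bar z_j})$. The weighted sphere $S^{2N+1}_w$ is the unit sphere of $\C^{N+1}$ with its standard CR structure and Reeb field $R_w$. Its contact form is $\eta_0/\eta_0(R_w)$, where $\eta_0$ is the standard one. Its cone is $\C^{N+1}\setminus\{0\}$, with dilations $z\mapsto(\lambda^{w_0}z_0,\dots,\lambda^{w_N}z_N)$. The radial coordinate $t_w$ is the function of degree one for these dilations that equals $1$ on the sphere.
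\end{ex}

By \eqref{EqWeight}, a homogeneous map $F:Y\lra\C^{N+1}$ with weights $w$ commutes with the dilations and sends $R$ to $R_w$. If moreover $t_w\circ F=\tilde t$, then $F$ pulls back the cone metric and the contact form of $S^{2N+1}_w$ to those defined by $\tilde t$. In that case $F\circ\iota_u:M\lra S_w^{2N+1}$ is a CR map that induces $(\eta_u,g_u)$.

\section{The $L^2$-estimate on the cone}\label{SecHormander}

The one substantial result that we quote is H\"ormander's estimate \cite{hormander65}, in the form given by Demailly \cite[Th\'eor\`eme~4.1]{demailly82}, \cite[Chapter~VIII, Theorem~6.1]{demaillybook}, applied to the anticanonical bundle.

\begin{theorem}[H\"ormander, Demailly]
Let $(Y,\Omega)$ be a \K manifold that admits some complete \K metric. Let $\psi$ be a smooth real function with $i\de\deb\psi+\Ric(\Omega)\geq\Omega$. For every smooth, compactly supported, $\deb$-closed $(0,1)$-form $\alpha$ there is a function $v$ such that
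\[
\deb v=\alpha\qquad\text{and}\qquad\int_Y|v|^2e^{-\psi}\,\di V\leq\int_Y|\alpha|^2e^{-\psi}\,\di V,
\]
where the norm of $\alpha$ and the volume form are those of $\Omega$.
\end{theorem}

We check the hypotheses on the cone. Put $s=\log t$ and choose $\kappa:\R\lra\R$ with $\kappa'=\frac\pi2+\arctan$. Then
\[
i\de\deb\kappa(s)=\kappa'(s)\,\omega^T+\kappa''(s)\,i\de s\wedge\deb s\geq\frac{i\de s\wedge\deb s}{1+s^2}.
\]
So the proper function $\operatorname{arsinh}s$ has bounded gradient for the \K metric $\Omega+i\de\deb\kappa(s)$, which is therefore complete.

On a Riemannian cone $\nabla(t\de_t)$ is the identity, so the curvature annihilates $t\de_t$. Thus the $(1,1)$-form $\Ric(\Omega)$, like $\omega^T$, is dilation invariant and annihilates $t\de_t$ and $R$. Since $M$ is compact, we can fix $A\geq2n$ with $\Ric(\Omega)+A\omega^T\geq0$. The theorem then applies to $\psi=kt^2+A\log t$ for every $k\geq1$. We set
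\[
\|f\|_k^2=\int_Y|f|^2e^{-kt^2}t^{-A}\,\di V .
\]
Let $\HH_k$ be the Hilbert space of holomorphic functions of finite norm, and let $\Pi_k$ be the orthogonal projection onto it. Convergence in $\HH_k$ implies convergence in $C^\infty(Y)$, by which we always mean uniform convergence of all derivatives on compact sets.

\begin{lem}\label{LemFock}
For every $k\geq1$:
\begin{enumerate}[(a)]
\item $\|\sigma-\Pi_k\sigma\|_k\leq\|\deb\sigma\|_k$ for all $\sigma\in C^\infty_c(Y)$;
\item $\PP\cap\HH_k$ is dense in $\HH_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $v$ is the solution given by the theorem for $\alpha=\deb\sigma$, then $\sigma-v\in\HH_k$. Hence $\|\sigma-\Pi_k\sigma\|_k\leq\|v\|_k\leq\|\deb\sigma\|_k$.

(b) The torus $\T$ acts unitarily and continuously on $\HH_k$, so its eigenvectors span a dense subspace. By \eqref{EqWeight}, the squared norm of an eigenvector of weight $w$ is a positive multiple of $\int_0^\infty t^{2w-A+2n-1}e^{-kt^2}\di t$. This is finite only if $2w>A-2n\geq0$, so the eigenvector is homogeneous.
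\end{proof}

\section{$C^\infty$-approximation by sums of squares}\label{SecSquares}

Throughout this section $\rho=t^2$.

\begin{theor}\label{TheoSquares}
Let $b\in C_c^\infty(Y)$ be nonnegative. There are maps $E_k:Y\lra\C^{m_k}$ with components in $\PP$ such that
\begin{equation}\label{EqSquares}
e^{-k\rho}|E_k|^2\lra b\qquad\text{in }C^\infty(Y).
\end{equation}
If $b$ is $\T$-invariant, the maps $E_k$ can be chosen homogeneous.
\end{theor}

\begin{proof}
In a holomorphic chart centred at any given point, consider the holomorphic polynomials
\[
h_p(z)=\frac12\rho(p)+\sum_j\rho_{z_j}(p)(z_j-p_j)+\frac12\sum_{j,l}\rho_{z_jz_l}(p)(z_j-p_j)(z_l-p_l).
\]
Let $L_p(y)=\sum\rho_{z_j\bar z_l}(p)y_j\bar y_l$ be the Levi form of $\rho$, which is positive definite. Taylor's formula gives
\begin{equation}\label{EqTaylor}
D(z,p):=\rho(z)-2\re h_p(z)=L_p(z-p)+O(|z-p|^3).
\end{equation}
Hence there are $r,c>0$ such that the closed ball $\overline B_{3r}$ lies in the chart and
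\begin{equation}\label{EqLower}
D(z,p)\geq c|z-p|^2\qquad\text{for }z,p\in\overline B_{3r}.
\end{equation}
The first assertion is additive in $b$, since maps can be concatenated. By a partition of unity we may therefore assume in Steps 1--3 that $\supp b\subset B_r$ for one such chart.

\smallskip
\noindent\textbf{Step 1: peak functions.}
Fix a real $\chi\in C_c^\infty(B_{3r})$ equal to $1$ on $B_{2r}$. For $p\in B_r$ put
\[
\sigma_{k,p}=\chi e^{kh_p},\qquad f_{k,p}=\Pi_k\sigma_{k,p},\qquad v_{k,p}=\sigma_{k,p}-f_{k,p},
\]
and let $\delta=cr^2/6$. We claim that, for every compact $K\subset Y$ and every $q$,
\begin{equation}\label{EqPeak}
e^{-k\rho}|f_{k,p}|^2=\chi^2e^{-kD(\cdot,p)}+O(e^{-\delta k})\qquad\text{in }C^q(K).
\end{equation}
Here and below the constants are independent of $k$ and $p$.

The form $\deb v_{k,p}=e^{kh_p}\deb\chi$ is supported where $|z-p|\geq r$, and there $|e^{kh_p}|\leq e^{k\rho/2-3\delta k}$ by \eqref{EqLower}. Lemma~\ref{LemFock}(a) thus gives $\|v_{k,p}\|_k\leq Ce^{-3\delta k}$. Cover $K$ by finitely many small balls $U'$, each relatively compact in a coordinate ball $U\Subset Y$ on which $\mu\leq\rho\leq\mu+2\delta$ for some constant $\mu$. The interior elliptic estimate for $\deb$ on functions yields
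\[
\|v_{k,p}\|_{C^q(U')}\leq C\left(\|v_{k,p}\|_{L^2(U)}+\|\deb v_{k,p}\|_{C^{q+1}(U)}\right)\leq Ck^{q+1}e^{k\mu/2-2\delta k}.
\]
Since $\|e^{-k\rho/2}\|_{C^q(U')}\leq Ck^qe^{-k\mu/2}$, we get $e^{-k\rho/2}v_{k,p}=O(k^{2q+1}e^{-2\delta k})$ in $C^q(K)$. On the other hand $e^{-k\rho/2}\sigma_{k,p}=O(k^q)$ in $C^q(K)$, because $D\geq0$. Expanding $|\sigma_{k,p}-v_{k,p}|^2$ proves \eqref{EqPeak}.

\smallskip
\noindent\textbf{Step 2: integration over the centres.}
Let $a=\pi^{-n}b\det(\rho_{z_j\bar z_l})\geq0$ and define
\[
S_k=k^n\int_{B_r}a(p)\,|f_{k,p}|^2\,\di p ,
\]
where $\di p$ is the Lebesgue measure of the chart. By \eqref{EqPeak}, $e^{-k\rho}S_k-\chi^2I_k\to0$ in $C^\infty(Y)$, where
\[
I_k(z)=k^n\int a(p)\,e^{-kD(z,p)}\,\di p .
\]
By \eqref{EqTaylor} and Taylor's formula with integral remainder, $D(z,z+y)=Q_{z,y}(y)$ for a real quadratic form $Q_{z,y}$ that depends smoothly on $(z,y)$ and satisfies $Q_{z,0}=L_z$. The substitution $p=z+\zeta/\sqrt k$ gives
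\[
I_k(z)=\int_{\C^n}a\big(z+\zeta/\sqrt k\big)\exp\big(-Q_{z,\zeta/\sqrt k}(\zeta)\big)\,\di\zeta ,
\]
the integrand being zero when $z+\zeta/\sqrt k\notin B_r$. By \eqref{EqLower}, the $z$-derivatives of order at most $q$ of the integrand are bounded by $C(1+|\zeta|)^{2q}e^{-c|\zeta|^2}$ for $z\in\supp\chi$. For fixed $\zeta$ they converge, uniformly in $z$, to the corresponding derivatives of $a(z)e^{-L_z(\zeta)}$. Dominated convergence shows that
\[
I_k(z)\lra a(z)\int_{\C^n}e^{-L_z(\zeta)}\,\di\zeta=b(z)
\]
with all derivatives, uniformly on $\supp\chi$. As $\chi^2b=b$, we conclude that $e^{-k\rho}S_k\to b$ in $C^\infty(Y)$.

\smallskip
\noindent\textbf{Step 3: finite sums.}
Fix $k$. The map $p\mapsto f_{k,p}$ is continuous into $\HH_k$, so $S_k$ is the limit in $C^\infty(Y)$ of its Riemann sums. By Lemma~\ref{LemFock}(b), each of these is a limit of functions $|E|^2$, where $E$ has finitely many components, all in $\PP$. Choose such an $E=E_k$ for which $e^{-k\rho}(S_k-|E_k|^2)$ has $C^k$-norm less than $1/k$ on $\{|\log t|\leq k\}$. Then \eqref{EqSquares} holds.

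\smallskip
\noindent\textbf{Step 4: averaging.}
Write $f\in\PP$ as a finite sum $\sum_\gamma f_\gamma$ of homogeneous functions with distinct characters. By the orthogonality of characters,
\[
\int_\T|f\circ\theta|^2\,\di\theta=\sum_\gamma|f_\gamma|^2 ,
\]
where $\di\theta$ is the Haar probability measure. So the $\T$-average of $|E_k|^2$ is the squared norm of a homogeneous map. Averaging is continuous on $C^\infty(Y)$ and commutes with multiplication by $e^{-k\rho}$. If $b$ is invariant, the average of \eqref{EqSquares} is therefore the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{TheoMain}}\label{SecProof}

Theorem~\ref{TheoSquares} also supplies the functions that make our maps injective.

\begin{lem}\label{LemEmbed}
There is a homogeneous map $G:Y\lra\C^m$ whose restriction to $M$ is an embedding.
\end{lem}

\begin{proof}
Take a smooth embedding $(b_1,\dots,b_l):M\lra\R^l$ with positive components, and extend each $b_j$ to a nonnegative function in $C^\infty_c(Y)$. As $e^{-kt^2}$ is constant on $M$, Theorem~\ref{TheoSquares} shows that $b_j|_M$ is a $C^1$-limit of squared norms of maps with components in $\PP$. Embeddings of $M$ form a $C^1$-open set, so some embedding $M\lra\R^l$ has such squared norms as components. Let $G$ list the finitely many homogeneous functions that occur in them. This embedding is the composition of $G|_M$ with a real quadratic map, so $G|_M$ is an injective immersion.
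\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoMain}]
Let $b\in C_c^\infty(Y)$ be a nonnegative function of $t$ equal to $1$ on $K=\{|\log t|\leq1\}$. Let $E_k$ be homogeneous maps as in Theorem~\ref{TheoSquares}, and put
\[
F_k=e^{-k/2}(G,E_k):Y\lra\C^{N_k+1}.
\]
This is a homogeneous map, whose weights we denote by $w(k)$. Since $e^{-kt^2}|G|^2\to0$ in $C^\infty(K)$, we have $e^{-k(t^2-1)}|F_k|^2\to1$ in $C^\infty(K)$. Therefore
\[
\frac1k\log|F_k|^2\lra t^2-1\qquad\text{in }C^\infty(K).
\]
The limit vanishes exactly on $M$ and has positive $t$-derivative. By the implicit function theorem, for large $k$ the set $K\cap\{|F_k|=1\}$ is a graph $\{t=e^{u_k(x)}\}$ over $M$, and $u_k\to0$ in $C^\infty(M)$. The function $u_k$ is $\T$-invariant because $|F_k|$ is. Define
\[
\varphi_k=F_k\circ\iota_{u_k}:M\lra S^{2N_k+1}_{w(k)} .
\]
The maps $G\circ\iota_{u_k}$ tend to $G|_M$ in $C^1$. So they are embeddings for large $k$, and hence so are the $\varphi_k$.

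The functions $t_{w(k)}\circ F_k$ and $e^{-u_k}t$ have degree one under dilations and equal $1$ on the graph of $u_k$, so they coincide. By Section~\ref{SecCones}, $\varphi_k$ is a CR embedding that induces $(\eta_k,g_k)=(\eta_{u_k},g_{u_k})$. These structures have Reeb field $R$ and converge to $(\eta,g)$ in $C^\infty$.

It remains to arrange rational weights. Fix $k$. The map $\varphi_k$ is equivariant for the diagonal action of $\T$ given by the characters of its components. It therefore sends each $R'$ in the Lie algebra of $\T$ to a field $R_{w'}$, where $w'$ depends linearly on $R'$. The weights $w'$ are positive if $R'$ is close to $R$, and they are rational for a dense set of $R'$. Regarded as a map into $S^{2N_k+1}_{w'}$, the same $\varphi_k$ induces the Sasakian structure with unchanged CR structure and contact form $\eta_k/\eta_k(R')$. This structure tends to $(\eta_k,g_k)$ in $C^\infty$ as $R'\to R$. Choosing $R'$ so that the two are $1/k$-close in $C^k$ completes the proof.
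\end{proof}

Finally, we can keep the CR structure of $M$ and move that of the sphere instead. This is not needed for Theorem~\ref{TheoMain} as we read it, and it recovers the embedding theorem of \cite{orneaverbitsky07}.

\begin{prop}\label{PropExact}
There is a CR embedding of $M$, with its given CR structure, into a transverse \K deformation of a weighted sphere that induces exactly $(\eta,g)$.
\end{prop}

\begin{proof}
Rescale $G$ so that $|G|<1$ on $M$. Note that $G$ has no zero on $M$, since $\di G(R)\neq0$. Apply Theorem~\ref{TheoSquares} to an invariant $b$ that equals $1-|G|^2$ on $M$. After rescaling, we get homogeneous maps $E_k$ such that
\[
\varepsilon_k:=\big(1-|G|^2-|E_k|^2\big)\big|_M\lra0\qquad\text{in }C^\infty(M).
\]
Extend $\varepsilon_k$ from $G(M)$ to $\C^m$ using a fixed tubular neighbourhood and a fixed cut-off, and average over $\T$. This gives invariant functions $\tilde\varepsilon_k\to0$ in $C^\infty(\C^m)$, supported in a fixed compact subset of $\C^m\setminus\{0\}$, with $\tilde\varepsilon_k\circ G=\varepsilon_k$ on $M$. Let $F=(G,E_k)$, with weights $w$, and consider
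\[
P(z',z'')=|z'|^2+\tilde\varepsilon_k(z')+|z''|^2,\qquad (z',z'')\in\C^m\times\C^{m_k}.
\]
The weights of $z'$ do not depend on $k$. Hence, for large $k$, the $R_w$-invariant function $P$ is strictly plurisubharmonic and increases from $0$ to $\infty$, with positive derivative, along each weighted ray. So $\{P=1\}=\{\tilde t=1\}$ for a transverse \K deformation $\tilde t$ of $t_w$. Since $P\circ F=1$ on $M$, we have $\tilde t\circ F=t$. Thus $F|_M$ is the required embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{boyergalicki08}
C.~P.~Boyer and K.~Galicki,
{\sl Sasakian geometry},
Oxford University Press, Oxford, 2008.

\bibitem{catlindangelo99}
D.~W.~Catlin and J.~P.~D'Angelo,
\emph{An isometric imbedding theorem for holomorphic bundles},
Math. Res. Lett. {\bf 6} (1999), no.~1.

\bibitem{collins19}
T.~C.~Collins and G.~Sz\'ekelyhidi,
\emph{Sasaki--Einstein metrics and K-stability},
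Geom. Topol. {\bf 23} (2019), 1339--1413.

\bibitem{demailly82}
J.-P.~Demailly,
\emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 457--511.

\bibitem{demaillybook}
J.-P.~Demailly,
{\sl Complex analytic and differential geometry},
online book, Institut Fourier, 2012.

\bibitem{donaldsonsun17}
S.~Donaldson and S.~Sun,
\emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, II},
J. Differential Geom. {\bf 107} (2017), 327--371.

\bibitem{HHL25}
H.~Herrmann, C.-Y.~Hsiao and B.~Lamel,
\emph{Approximation of pseudohermitian structures via embeddings into spheres},
arXiv:2506.14033.

\bibitem{HHMS23}
H.~Herrmann, C.-Y.~Hsiao, G.~Marinescu and W.-C.~Shen,
\emph{Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds},
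arXiv:2303.17319.

\bibitem{hormander65}
L.~H\"ormander,
\emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator},
Acta Math. {\bf 113} (1965), 89--152.

\bibitem{lempert90}
L.~Lempert,
\emph{Imbedding Cauchy--Riemann manifolds into a sphere},
Internat. J. Math. {\bf 1} (1990), 91--108.

\bibitem{loiplacini22}
A.~Loi and G.~Placini,
\emph{Any Sasakian structure is approximated by embeddings into spheres},
arXiv preprint, October 2022.

\bibitem{orneaverbitsky07}
L.~Ornea and M.~Verbitsky,
\emph{Embeddings of compact Sasakian manifolds},
Math. Res. Lett. {\bf 14} (2007), 703--710.

\bibitem{rossthomas11a}
J.~Ross and R.~Thomas,
\emph{Weighted Bergman kernels on orbifolds},
J. Differential Geom. {\bf 88} (2011), 87--107.

\bibitem{rossthomas11b}
J.~Ross and R.~Thomas,
\emph{Weighted projective embeddings, stability of orbifolds, and constant scalar curvature K\"ahler metrics},
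J. Differential Geom. {\bf 88} (2011), 109--159.

\bibitem{ruan98}
W.-D.~Ruan,
\emph{Canonical coordinates and Bergman metrics},
Comm. Anal. Geom. {\bf 6} (1998), 589--631.

\bibitem{rukimbira95}
P.~Rukimbira,
\emph{Chern--Hamilton's conjecture and K-contactness},
Houston J. Math. {\bf 21} (1995), 709--718.

\bibitem{sparks11}
J.~Sparks,
\emph{Sasaki--Einstein manifolds},
Surveys in Differential Geometry XVI, 265--324, Int. Press, Somerville, MA, 2011.

\bibitem{tian90}
G.~Tian,
\emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem{vancoevering11}
C.~van Coevering,
\emph{Examples of asymptotically conical Ricci-flat K\"ahler manifolds},
Math. Z. {\bf 267} (2011), 465--496.

\bibitem{zelditch98}
S.~Zelditch,
\emph{Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}
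\end{document}
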